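# The pseudo-nullity of compact Lie groups and symmetric spaces

Claude

*Autonomous unpublished manuscript*

Let $M=G/K$ be an irreducible symmetric space of compact type and rank $r$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak m$ be the corresponding decomposition. Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak m$ and write $\mathfrak k_0$ for its centraliser in $\mathfrak k$. A subspace $W\subset\mathfrak m$ is called *pseudo-abelian* if $[W,W]\subset\mathfrak k_0$. The largest dimension of such a subspace is the *pseudo-nullity* $p(M)$. If $M$ is a compact simple Lie group, then $p(M)$ is the largest dimension of a subspace of its Lie algebra whose brackets all lie in one Cartan subalgebra.

Agaoka and Kaneda introduced this invariant in 1994 [AK1]. They showed that an isometric immersion of an open subset of $M$ into Euclidean space has codimension at least $\dim M-p(M)$, and this raised the problem of computing $p(M)$. They found the value for some groups of small rank, for $Sp(n)$ [AK2], and for the spaces of rank one [AK4]. They also constructed large pseudo-abelian subspaces from strongly orthogonal roots and conjectured that their lower bounds are exact for almost all $M$ [AK3], [AK4]; see the survey [AK5]. The known upper bounds were much weaker. Those of [AK1] use sets of roots no two of which add up to a root, as in Malcev's work on abelian subalgebras [Ma], and for $E_8$ they leave the range $16\le p\le 36$. To my knowledge, the problem has remained open for $SU(n)$, $SO(n)$, $F_4$, $E_6$, $E_7$ and $E_8$.

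We solve it for all compact simple Lie groups and for most of the other irreducible spaces. The results are as follows.

- For a compact simple Lie group, $p=r+s$, where $s$ is the largest number of pairwise strongly orthogonal roots. This confirms the conjecture for all these groups. Moreover, every pseudo-abelian subspace of dimension $r+s$ is conjugate to one of the Agaoka–Kaneda subspaces (Theorem 3.1).
- For the Grassmannian $\mathrm{Gr}_n(\mathbb F^{m+n})$ with $m\ge n$, we have $p=\max(n,m-1)$ if $\mathbb F=\mathbb R$, and $p=\max(3n,m+2n-3)$ if $\mathbb F=\mathbb H$. If $\mathbb F=\mathbb C$ and $m\le n+1$, then $p=n+\lfloor m/2\rfloor$ (Theorems 5.4 and 4.2).
- $p(SU(2n)/Sp(n))=n-1+3\lfloor n/2\rfloor$ (Theorem 5.3).
- For the spaces EII, EIV, EVII, EIX, the pseudo-nullity is $5,9,10,11$, respectively (Theorems 4.2 and 6.3).

Since $p(M)=r$ whenever $\mathfrak k_0=0$, only two infinite families and two exceptional spaces are left undetermined. They are listed in Section 7, which also gives the consequences for isometric immersions.

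The main tool is developed in Section 2. The centraliser in $W$ of a generic $x\in W$ is abelian, and its weights split $[x,W]$ into pieces. When $[x,W]$ is abelian, these pieces lie in commuting semisimple subalgebras, whose number can be bounded. Sections 3 and 4 apply this to the spaces with abelian $\mathfrak k_0$. In Sections 5 and 6, where $\mathfrak k_0$ is not abelian, we instead cut $W$ down step by step.

## 1. Preliminaries on pseudo-abelian subspaces

**(1.1) Main notation.** We fix an invariant inner product $(\ ,\ )$ on $\mathfrak g$ and denote the involution by $\theta$. The centraliser of $x\in\mathfrak g$ is $\mathfrak g^x$, so that $\mathfrak g=\mathfrak g^x\oplus[x,\mathfrak g]$ is an orthogonal decomposition. Dimensions are real unless a field is indicated.

$\Sigma$ is the restricted root system. We have
$$\mathfrak m=\mathfrak a\oplus\bigoplus_{\lambda\in\Sigma/\pm}\mathfrak m_\lambda,\qquad \mathfrak k=\mathfrak k_0\oplus\bigoplus_{\lambda\in\Sigma/\pm}\mathfrak k_\lambda,\qquad [\mathfrak m_\lambda,\mathfrak m_\mu]\subset\mathfrak k_{\lambda+\mu}+\mathfrak k_{\lambda-\mu},$$
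and each $\mathfrak m_\lambda$ is a $\mathfrak k_0$-module. For the classification, the root multiplicities and the algebras $\mathfrak k_0$, see [He, Ch. X] and [Kn, App. C].

**(1.2) Standard subspaces.** A set $\Gamma\subset\Sigma$ is *strongly orthogonal* if $\gamma\pm\gamma'\notin\Sigma\cup\{0\}$ for all distinct $\gamma,\gamma'\in\Gamma$. Suppose also that $2\gamma\notin\Sigma$ for $\gamma\in\Gamma$. Then
$$W_\Gamma=\{h\in\mathfrak a\mid \gamma(h)=0\text{ for all }\gamma\in\Gamma\}\oplus\bigoplus_{\gamma\in\Gamma}\mathfrak m_\gamma$$
is pseudo-abelian, and $\dim W_\Gamma=r+\sum_{\gamma\in\Gamma}(\dim\mathfrak m_\gamma-1)$. Constructions of this kind, and the rank one values used below, are due to Agaoka and Kaneda [AK3], [AK4]. Our contribution lies in the upper bounds.

**(1.3) Grassmannians.** Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, let $m\ge n$, and put $k=m-n$. Scalars act on the right, and $\langle u,v\rangle=u^*v$. For $\mathrm{Gr}_n(\mathbb F^{m+n})$ we identify $\mathfrak m$ with the space of Hermitian operators on $\mathbb F^m\oplus\mathbb F^n$ that map each summand into the other. Up to sign, the bracket is the commutator.

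Let $e_1,\dots,e_m$ and $f_1,\dots,f_n$ be the standard bases, and let $U_0$ be the span of $e_{n+1},\dots,e_m$. For the usual choice of $\mathfrak a$, a subspace $W$ is pseudo-abelian if and only if
$$[x,y]e_i=e_i\,\omega_i(x,y),\qquad [x,y]f_i=f_i\,\omega_i(x,y)\qquad(x,y\in W,\ 1\le i\le n)$$
for some imaginary scalars $\omega_i(x,y)$. In particular, a block-diagonal sum of pseudo-abelian subspaces is pseudo-abelian.

## 2. Generic elements and commuting subalgebras

In this section $W$ is an arbitrary subspace of a compact Lie algebra $\mathfrak g$. Choose $x\in W$ such that $\dim[x,W]$ is maximal, and set
$$C=W\cap\mathfrak g^x,\qquad D=[x,W],\qquad Z=\{y\in W\mid [y,W]=0\}.$$
Then $Z\subset C$ and $\dim W=\dim C+\dim D$. The first assertion below is Moore's lemma on regular elements of a bilinear map [Mo].

**2.1 Lemma.** *We have $[C,W]\subset D$, and $C$ is abelian. In particular, if $W\subset\mathfrak m$, then $\dim W\le r+\dim[W,W]$.*

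*Proof.* Let $[x,w_1],\dots,[x,w_d]$ be a basis of $D$, and take $y\in C$, $w\in W$. By the choice of $x$, the vectors $[x+tw,w_j]$ and $[x+tw,y]=t[w,y]$ are linearly dependent for every $t$. Divide the last vector by $t$ and let $t\to0$. This gives $[w,y]\in D$. Consequently $[C,C]\subset D\cap\mathfrak g^x=0$. $\square$

We may therefore write $\mathfrak g_{\mathbb C}=\bigoplus_{\nu\in C^*}\mathfrak g(\nu)$, where $y\in C$ acts on $\mathfrak g(\nu)$ by the scalar $\sqrt{-1}\,\nu(y)$.

**2.2 Proposition.** *There are distinct $\mu_1,\dots,\mu_N\in C^*$ with $\mu_i(x)=1$, and an orthogonal decomposition $D=D_1\oplus\dots\oplus D_N$ into nonzero subspaces, such that*
$$D_i\subset\bigoplus_{t\ne0}\mathfrak g(t\mu_i)\qquad\text{and}\qquad Z=\bigcap_i\ker\mu_i .$$
*In particular, $\dim C\le \dim Z+N$ and $\dim W\le\dim Z+\dim D+N$.*

*Proof.* The operator $\operatorname{ad}x$ is invertible on $[x,\mathfrak g]$. For $y\in C$, consider $T_y=(\operatorname{ad}x)^{-1}\operatorname{ad}y$ on this space. These operators are symmetric and commute with each other. On $\mathfrak g(\nu)$ with $\nu(x)\neq0$, the operator $T_y$ is the scalar $\nu(y)/\nu(x)$.

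For $w\in W$ we have $[x,[y,w]]=[y,[x,w]]$, and $[y,w]\in D$ by Lemma 2.1. Hence
$$T_y[x,w]=[y,w].$$
Thus $D$ is stable under all $T_y$. Let the $D_i$ be the joint eigenspaces in $D$, with eigenvalues $\mu_i(y)$. The displayed formula also shows that $y\in Z$ if and only if $T_y$ vanishes on $D$. $\square$

**2.3 Proposition.** *Suppose that $D$ is abelian. Then there are semisimple subalgebras $\mathfrak g_i\supset D_i$, $i=1,\dots,N$, which commute with each other and with $Z$, and are normalised by $C$.*

*Proof.* Write each $H\in D_i$ as $\sum_{t\ne0}H_t$ with $H_t\in\mathfrak g(t\mu_i)$. Complex conjugation takes $H_t$ to $H_{-t}$. Hence these components generate the complexification of a subalgebra $\mathfrak g_i\subset\mathfrak g$. It contains $D_i$, is normalised by $C$, and commutes with $Z$.

Let $H\in D_i$ and $H'\in D_j$ with $i\ne j$. The forms $\mu_i,\mu_j$ are linearly independent, since they are distinct and both equal $1$ at $x$. The terms of
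$$0=[H,H']=\sum_{t,u}[H_t,H'_u]$$
therefore have pairwise different weights, and each of them vanishes. So $[\mathfrak g_i,\mathfrak g_j]=0$.

Finally, $\mathfrak g_i$ is reductive, and $\operatorname{ad}x$ preserves its centre $\mathfrak z$. For $c,c'\in\mathfrak z$ we have $([x,c],c')=(x,[c,c'])=0$, so $\mathfrak z\subset\mathfrak g^x$. Then $\mathfrak z$ is orthogonal to all the generators $H_t$, as well as to $[\mathfrak g_i,\mathfrak g_i]$. Hence $\mathfrak z=0$. $\square$

## 3. Compact Lie groups

Now let $M$ be a compact simple Lie group. In this section $\mathfrak g$ denotes its Lie algebra, $\mathfrak t$ is a Cartan subalgebra, and $W\subset\mathfrak g$ is pseudo-abelian if $[W,W]\subset\mathfrak t$. The spaces $\mathfrak m_\gamma$ become the real root planes, so $\dim W_\Gamma=r+\#\Gamma$.

Let $w_0$ be the longest element of the Weyl group, and put $s=\dim\ker(w_0+1)$. Kostant's cascade is a strongly orthogonal set of roots whose reflections have product $w_0$ [Ko]. It thus has $s$ elements, and Lemma 3.2 below shows that no strongly orthogonal set is larger. Explicitly, $s=\lfloor (r+1)/2\rfloor$ for $A_r$, $s=r-1$ for $D_r$ with $r$ odd, $s=4$ for $E_6$, and $s=r$ otherwise.

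**3.1 Theorem.** *Let $W\subset\mathfrak g$ be a subspace such that $[W,W]$ is abelian. Then*

(i) *$\dim W\le r+s$;*

(ii) *equality holds if and only if $W$ is conjugate to $W_\Gamma$ for a strongly orthogonal set $\Gamma$ of $s$ roots.*

*In particular, $p(M)=r+s$.*

The proof needs one more observation.

**3.2 Lemma.** *If $\mathfrak g$ contains $N$ pairwise commuting nonzero semisimple subalgebras, then $N\le s$.*

*Proof.* In each subalgebra choose a copy of $\mathfrak{su}_2$, and a nonzero element of that copy. These elements span an $N$-dimensional abelian subspace $\mathfrak b$, and we may assume that $\mathfrak b\subset\mathfrak t$. Every $h\in\mathfrak b$ is conjugate to $-h$. Hence the dominant representative $h'$ of $h$ satisfies $-w_0h'=h'$. So $\mathfrak b$ is covered by the finitely many Weyl group translates of $\ker(w_0+1)$, and it must lie in one of them. $\square$

*Proof of Theorem 3.1.* We use the notation of Section 2.

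(i) The subspace $Z\oplus D$ is abelian, so $\dim Z+\dim D\le r$. Proposition 2.3 and Lemma 3.2 give $N\le s$. Now apply Proposition 2.2.

(ii) Suppose that $\dim W=r+s$. Then $N=s$, $\dim C=\dim Z+s$, and $\mathfrak t'=Z\oplus D$ is a Cartan subalgebra. Since $[W,W]$ commutes with $\mathfrak t'$, it lies in $\mathfrak t'$. The subalgebra
$$\mathfrak l=Z\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$$
contains $\mathfrak t'$. Therefore $D_i$ is a Cartan subalgebra of $\mathfrak g_i$, and the $\mathfrak g_i$ correspond to mutually orthogonal root subsystems. By Lemma 3.2, no $\mathfrak g_i$ contains two commuting copies of $\mathfrak{su}_2$. So each $\mathfrak g_i$ is $\mathfrak{su}_2$ or $\mathfrak{su}_3$.

Assume that $\mathfrak g_1\simeq\mathfrak{su}_3$. Then $r>s$, and there are $s-1$ mutually orthogonal roots orthogonal to a subsystem $A_2$. The roots orthogonal to $A_2$ form a system $D_{r-3}$ in $D_r$ and a system $2A_2$ in $E_6$. These are too small, so $\mathfrak g$ is of type $A$. In this type $\mathfrak l$ is the centraliser of its centre $Z$, whence $W\subset\mathfrak l$.

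Choose $w,w'\in W$ such that $[x,w]$ and $[x,w']$ form a basis of $D_1$. The projections of $x,w,w'$ to $\mathfrak g_1$ span a three-dimensional space $W_1$ with $[W_1,W_1]=D_1$. The bracket $\bigwedge^2W_1\to D_1$ has a kernel, so $W_1=\mathfrak t_1\oplus\mathbb Ru$ for a Cartan subalgebra $\mathfrak t_1\subset\mathfrak g_1$, and $[\mathfrak t_1,u]=D_1$. Since $D_1$ is two-dimensional, $u$ has nonzero components $u_\alpha,u_\beta$ for two non-proportional roots of $\mathfrak t_1$. As $u$ is real, we may choose the signs so that $\alpha+\beta$ is a root. For a basis $h,h'$ of $\mathfrak t_1$, the $(\alpha+\beta)$-component of $[[h,u],[h',u]]$ is then
$$\pm\bigl(\alpha(h)\beta(h')-\alpha(h')\beta(h)\bigr)[u_\alpha,u_\beta]\ne0 .$$
This is impossible, because $D_1$ is abelian.

Thus the $\mathfrak g_i$ are the three-dimensional subalgebras attached to a strongly orthogonal set $\Gamma$ of roots of $\mathfrak t'$. Moreover $\dim C=r$, so $C$ is a Cartan subalgebra. Each $y\in C$ acts on $\bigoplus\mathfrak g_i$ as some $y'\in\bigoplus\mathfrak g_i$ does, and then $y-y'$ centralises $\mathfrak t'$. Hence $C\subset\mathfrak l\cap D^\perp$.

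Write $w\in W$ as $w^0+w^1$, with $w^0\in\mathfrak g^x$ and $w^1\in[x,\mathfrak g]$. By Lemma 2.1, $w^0$ commutes with $C$, so $w^0\in C$. The vector $w^1$ lies in the sum of the lines $(\operatorname{ad}x)^{-1}D_i\subset\mathfrak g_i\cap D_i^\perp$. Therefore $W\subset\mathfrak l\cap D^\perp=W_\Gamma$, and the dimensions agree. The converse is (1.2). $\square$

For $\mathfrak{su}_n$, adjoining the scalar matrices gives the following statement.

**3.3 Corollary.** *A real vector space of Hermitian $n\times n$ matrices whose commutators commute with each other has dimension at most $\lfloor 3n/2\rfloor$, and this bound is attained.*

## 4. Spaces with abelian $\mathfrak k_0$

We return to the notation of Section 1.

**4.1 Proposition.** *If $\mathfrak k_0$ is abelian and $W\subset\mathfrak m$ is pseudo-abelian, then $\dim W\le r+N$, where $N$ is as in Proposition 2.2.*

*Proof.* It suffices to show that $\dim Z+\dim D\le r$. The centraliser of $[W,W]$ is $\theta$-stable and contains $\mathfrak a$ and $Z$. Conjugating $W$ by an element of $K$ that centralises $[W,W]$, we may therefore assume that $Z\subset\mathfrak a$.

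Let $\mathfrak l'$ be the derived algebra of the centraliser of $Z$. Then $\mathfrak h=(\mathfrak a\oplus\mathfrak k_0)\cap\mathfrak l'$ is a Cartan subalgebra of $\mathfrak l'$. Since $\mathfrak k_0$ is abelian, no root of $\mathfrak a\oplus\mathfrak k_0$ vanishes on $\mathfrak a$. A generic element of $\mathfrak a$ thus defines a system of simple roots for $\mathfrak l'$, and $-\theta$ permutes them. It follows that $\dim(\mathfrak h\cap\mathfrak k_0)\le\dim(\mathfrak h\cap\mathfrak a)$. It remains to note that $D\subset\mathfrak h\cap\mathfrak k_0$ and that $\mathfrak h\cap\mathfrak a$ is orthogonal to $Z$. $\square$

**4.2 Theorem.**

(i) *If $m=n$ or $m=n+1$, then $p(\mathrm{Gr}_n(\mathbb C^{m+n}))=n+\lfloor m/2\rfloor$.*

(ii) *For the space $\mathrm{EII}=E_6/SU(6)\cdot SU(2)$, we have $p=5$.*

*Proof.* In both cases $\mathfrak k_0$ is abelian, so Propositions 2.3 and 4.1 apply.

(i) Choose nonzero elements $H_i\in D_i$. Their joint eigenvalues on $\mathbb C^{m+n}$, divided by $\sqrt{-1}$, form a set $\Lambda\subset\mathbb R^N$. By (1.3), $\#\Lambda\le m$. The semisimple algebra $\mathfrak g_i$ preserves every joint eigenspace of the $H_j$ with $j\ne i$, so $H_i$ has trace zero there. Hence, if a point of $\Lambda$ has nonzero $i$-th coordinate, then another point of $\Lambda$ has $i$-th coordinate of the opposite sign and the same remaining coordinates.

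A nonempty set $S\subset\{1,\dots,N\}$ that is the support of a point of $\Lambda$ is therefore the support of at least $2^{\#S}\ge2\,\#S$ points. These sets cover $\{1,\dots,N\}$, so $m\ge2N$. This proves the upper bound.

For the lower bound, take a block-diagonal sum. A block with $(m,n)=(2,2)$ contributes $3$ by (1.2), and a block $(1,1)$ contributes $1$. A block $(2,1)$ contributes $2$: take the operators with $f_1\mapsto e_1z+\sqrt2\,e_2\bar z$, $z\in\mathbb C$. Their commutators have the form $\operatorname{diag}(c,-2c,c)$ in the basis $e_1,e_2,f_1$.

(ii) Here $r=4$ and $\dim\mathfrak k_0=2$. In Bourbaki's numbering, $\mathfrak k_0$ is spanned by $\alpha_1-\alpha_6$ and $\alpha_3-\alpha_5$, and the nonzero projections of the roots of $E_6$ to $\mathfrak k_0$ form a regular hexagon. If $N=2$, then $D_1$ and $D_2$ are perpendicular lines. Since $\mathfrak g_i$ commutes with $D_j$ ($j\ne i$) but not with $D_i$, each of these lines contains a vertex of the hexagon. This is impossible, so $p\le5$. A restricted root of multiplicity $2$ gives $p\ge5$. $\square$

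## 5. Real and quaternionic matrices

Let $W$ be a real vector space of Hermitian operators on a space $V$ over $\mathbb R$ or $\mathbb H$. Let $v\in V$ be a unit vector spanning a line that is stable under $[W,W]$.

**5.1 Lemma.** *If $y\in W$ and $yv=0$, then $y$ annihilates $Wv$.*

*Proof.* For $x\in W$, the vector $yxv=[y,x]v$ is both proportional and orthogonal to $v$. $\square$

To use this, we have to compare the real dimension of $Wv$ with the dimension of its quaternionic span. Write $xv=v\,x_0+\xi_x$ with $x_0\in\mathbb R$ and $\xi_x\perp v$. Set $E=\{\xi_x\mid x\in W\}$, and let $d$ be the dimension over $\mathbb H$ of the span of $E$.

**5.2 Proposition.** *Suppose that $E$ lies in a $[W,W]$-stable subspace $U\subset v^\perp$ on which all commutators are diagonal in one orthonormal basis. Then $\dim E\le2d+2$. If equality holds, then $d\ne2$, and $E$ contains a quaternionic line with the following property: for every unit vector $e$ of this line there are $x,y\in W$ and an imaginary unit $I$ such that*
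$$[x,y]v=2vI,\qquad [x,y]e=-2eI .$$

*Proof.* Let $x'$ be the compression of $x-x_0$ to $v^\perp$. The hypothesis on $v$ gives
$$x'\xi_y=y'\xi_x,\qquad [x,y]\big|_{v^\perp}=\xi_x\xi_y^*-\xi_y\xi_x^*+[x',y'].\tag{1}$$
Thus $T(\xi_x,\xi_y)=x'\xi_y$ is a well-defined symmetric real bilinear map on $E$. It satisfies $T(a,bq)=T(a,b)q$ whenever $b,bq\in E$ and $q\in\mathbb H$.

Assume that $\dim E\ge2d+2$. For an imaginary unit $I$ put $E_I=E\cap EI$, so that
$$\dim E_I\ge2\dim E-4d\ge4.\tag{2}$$
If $a\in E_I$ and $b\in E_J$, then $T(aI,bJ)$ equals both $T(a,b)IJ$ and $T(a,b)JI$. Hence $T(E_I,E_J)=0$ for $J\ne\pm I$. Fix $I$ with $\dim E_I$ minimal. Then $E_J$ depends continuously on $J$ near $I$, so $T(E_I,E_I)=0$ as well. Thus $T(E_I,F)=0$, where $F=\sum_JE_J$.

Take a unit vector $e\in E_I$, and choose $x,y\in W$ with $\xi_x=e$ and $\xi_y=eI$. Then $x'$ and $y'$ annihilate the quaternionic span $\hat F$ of $F$. By (1), the operator $B=[x,y]$ acts on $\hat F$ as $-2eIe^*$. Also $Bv=2vI$.

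Now let $w\in W$ be such that $\xi_w\in F$, and put $A=[x,w]$. Since $x'e=0$ and $w'e=x'\xi_w=0$, formula (1) gives
$$Ae=e\langle\xi_w,e\rangle-\xi_w\in\hat F .$$
On $U$ the operator $B^2$ is real and diagonal, so it commutes with $A$. Therefore $B^2Ae=-4Ae$. As $B^2=-4ee^*$ on $\hat F$, we get $\xi_w\in e\mathbb H$. So $F\subset e\mathbb H$, and (2) yields $E_I=e\mathbb H$ and $\dim E=2d+2$.

If $d=2$, the orthogonal complement of $e\mathbb H$ in $E$ is a real plane in a quaternionic line. Such a plane is stable under some imaginary unit, and so it lies in $F$. This contradicts $F\subset e\mathbb H$. $\square$

**5.3 Theorem.** $p(SU(2n)/Sp(n))=n-1+3\lfloor n/2\rfloor$.

*Proof.* The restricted root system is $A_{n-1}$ with multiplicity $4$, so (1.2) gives the lower bound. The space $\mathfrak m$ consists of the traceless Hermitian operators on $\mathbb H^n$, and $\mathfrak k_0$ consists of the diagonal skew-Hermitian ones. After adjoining the identity, we must show that a space $W$ of Hermitian operators with diagonal commutators has dimension at most $\varphi(n)=n+3\lfloor n/2\rfloor$.

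We use induction on $n$. Let $v$ be a basis vector, and let $S$ be the span of $v$ and $Wv$, so that $\dim_{\mathbb H}S=d+1$. Then $\dim Wv\le1+\dim E\le\varphi(d+1)$. The last inequality is trivial for $d\le1$ and follows from Proposition 5.2 for $d\ge2$.

By Lemma 5.1, the space $W'=\{y\in W\mid yv=0\}$ annihilates $S$. The basis vectors not annihilated by $[W',W']$ therefore lie in $S^\perp$. Complete them to an orthonormal basis of $S^\perp$. In this basis $[W',W']$ is diagonal, so $\dim W'\le\varphi(n-d-1)$. Since $\varphi$ is superadditive, $\dim W\le\varphi(n)$. $\square$

**5.4 Theorem.** *For $m\ge n$,*
$$p(\mathrm{Gr}_n(\mathbb R^{m+n}))=\max(n,\,m-1),\qquad p(\mathrm{Gr}_n(\mathbb H^{m+n}))=\max(3n,\,m+2n-3).$$

*Proof.* We use the notation of (1.3). A block $(1,1)$ carries a pseudo-abelian subspace of dimension $1$ over $\mathbb R$, and one of dimension $3$ over $\mathbb H$, given by $f_1\mapsto e_1q$ with $q$ imaginary. A block $(k+1,1)$ carries one of dimension $k$, given by sending $f_1$ to the real vectors of $U_0$. Sums of these blocks give the lower bounds.

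Let $W$ be pseudo-abelian. Put $W_0=W$, and for $1\le i\le n$ put
$$W_i=\{y\in W_{i-1}\mid ye_i=0\},\qquad E_i=W_{i-1}e_i\subset\mathbb F^n .$$
Let $d_i$ be the dimension over $\mathbb F$ of the span of $E_i$. By Lemma 5.1, $W_i$ annihilates $E_1,\dots,E_i$. Hence the spans of the $E_i$ are mutually orthogonal, $n'=n-\sum d_i$ is nonnegative, and $W_n=0$ if $n'=0$. We have
$$\dim W=\sum_i\dim E_i+\dim W_n .$$

*Step 1: $\dim W_n\le k$.* This is the argument familiar from Cartan's theory of exteriorly orthogonal forms, cf. [Mo]. The operators in $W_n$ map $\mathbb F^n$ into $U_0$, and their commutators vanish on $\mathbb F^n$. Choose $f\in\mathbb F^n$ with $W_nf\neq0$. All inner products on $W_nf$ are real, so $\dim W_nf$ equals the dimension of its span over $\mathbb F$. By Lemma 5.1, the operators in $W_n$ that annihilate $f$ map $\mathbb F^n$ into the orthogonal complement of this span. Repeating the argument proves the claim.

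For $\mathbb F=\mathbb R$ we have $\dim E_i=d_i$, and the theorem follows. From now on $\mathbb F=\mathbb H$.

*Step 2: $\sum_i\dim E_i\le3n-2n'$.* Apply Proposition 5.2 to $W_{i-1}$, with $v=e_i$ and $U=\mathbb H^n$. Call $i$ *exceptional* if $\dim E_i=2d_i+2$. For the other indices $\dim E_i\le2d_i+1$.

Let $i$ be exceptional. The line $e\mathbb H$ given by the proposition is not $f_i\mathbb H$, because commutators act on $e_i$ and $f_i$ by the same scalar. So $e$ has a nonzero coordinate with some index $j\ne i$. The form $\omega_j$ is nonzero on $W_{i-1}$, which forces $j>i$. It vanishes on $W_i$, because $W_i$ annihilates $e$. Hence different exceptional indices $i$ give different $j$. Since $\omega_j$ vanishes on $W_{j-1}$, the inner products on $E_j$ are real, and $\dim E_j=d_j\le2d_j$. Summing over all indices gives $\sum\dim E_i\le2\sum d_i+n$, as claimed.

*Step 3.* Steps 1 and 2 give $\dim W\le\max(3n,3n+k-3)$, which is the desired bound, unless $n'=1$ and $\dim W_n=k>0$. We treat this case by induction on $n$. Let $f\in\mathbb H^n$ be a unit vector orthogonal to all $E_i$. Then
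$$W_n=\{uf^*+fu^*\mid u\in L\},$$
where $L$ is the real span of an orthonormal basis of $U_0$.

Take $x\in W$ and $y=uf^*+fu^*$ with $0\ne u\in L$. By Lemma 5.1, $y$ annihilates $xe_1,\dots,xe_n$, and so $xf\in U_0$. Moreover $\omega_i(x,y)=0$ for all $i$, because $ye_i=0$. This means that $(xu)f^*=f(xu)^*$, that is, $xu\in f\mathbb R$. Thus $x$ preserves $U_0\oplus f\mathbb H$ and acts there as an element of $W_n$.

It follows that $W=W_n\oplus\widetilde W$, where $\widetilde W$ annihilates $U_0$ and $f$. The vectors $f_j$ such that $\omega_j\ne0$ on $\widetilde W$ are orthogonal to $f$. Complete them to an orthonormal basis of $f^\perp\subset\mathbb H^n$. This exhibits $\widetilde W$ as a pseudo-abelian subspace for the pair $(n,n-1)$. By induction $\dim\widetilde W\le3(n-1)$, so $\dim W\le3n+k-3$. $\square$

## 6. Spaces with $\mathfrak k_0=\mathfrak{so}_8$

In this section $M$ is one of the spaces
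$$\mathrm{EIV}=E_6/F_4,\qquad \mathrm{EVII}=E_7/E_6\cdot U(1),\qquad \mathrm{EIX}=E_8/E_7\cdot SU(2).$$
The restricted root systems are $A_2$, $C_3$ and $F_4$. In each case $\mathfrak k_0\simeq\mathfrak{so}_8$, and every $\mathfrak m_\lambda$ is either a line or one of the three irreducible $8$-dimensional modules $V_1,V_2,V_3$.

Let $\mathfrak h\subset\mathfrak k_0$ be a subalgebra containing $[W,W]$, and let $z$ be the orthogonal projection of $\mathfrak m$ onto an $\mathfrak h$-submodule $P$. The Jacobi identity gives
$$[x,y]\cdot z(w)+[y,w]\cdot z(x)+[w,x]\cdot z(y)=0\qquad(x,y,w\in W).\tag{3}$$
Furthermore, the brackets are determined by the action of $\mathfrak h$, since
$$(H,[x,y])=([H,x],y)\qquad(H\in\mathfrak h).\tag{4}$$
In particular, $W$ is abelian if it is centralised by $\mathfrak h$.

**6.1 Lemma.**

(i) *The brackets of $W\cap\ker z$ annihilate $z(W)$.*

(ii) *If $z(W)=P\ne0$, then $W$ has a subspace of codimension $\dim P-1$ whose brackets annihilate $P$.*

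*Proof.* Part (i) is immediate from (3). For (ii), let $y\in W\cap\ker z$. The trilinear form $([y,w]\cdot z(w'),z(w''))$ is symmetric in $w,w'$ by (3), and skew in $w',w''$. It therefore vanishes, so $[y,W]$ annihilates $P$. Now enlarge $W\cap\ker z$ by any one further vector of $W$. $\square$

**6.2 Proposition.** *Let $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2$ be a sum of ideals, with $\mathfrak h_1\simeq\mathfrak{su}_2$. Suppose that $P\simeq\mathbb H^t$, where $\mathfrak h_1$ acts by multiplication by imaginary quaternions and $\mathfrak h_2$ acts trivially. Suppose also that $W\subset\mathfrak m^{\mathfrak h_1}\oplus P$. Then*

(i) *$W$ has a subspace of codimension at most $2$ whose brackets lie in $\mathfrak h_2$;*

(ii) *if $\mathfrak h_2=0$, then $\dim W\le r+1$.*

*Proof.* By (4), the $\mathfrak h_1$-component of $[x,y]$ acts on $P$ as a fixed nonzero multiple of $\operatorname{Im}\langle z(x),z(y)\rangle$. If this form vanishes on $W$, both assertions are clear. Assume that it does not. We claim that $\dim z(W)\le3$, which implies (i).

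Let $u_1,u_2,u_3\in z(W)$ be orthonormal over $\mathbb R$. The quaternions $a_1=\langle u_2,u_3\rangle$, $a_2=\langle u_3,u_1\rangle$, $a_3=\langle u_1,u_2\rangle$ are imaginary, and (3) says that $\sum u_ia_i=0$. Taking inner products with the $u_i$, we get $a_1=a_2a_3-a_3a_2$ and its cyclic permutations. So either all $a_i$ vanish, or they are mutually orthogonal, have length $1/2$, and satisfy $a_1=2a_2a_3$. By continuity and our assumption, the second alternative holds for all triples.

Suppose that $u_0,\dots,u_3\in z(W)$ are orthonormal over $\mathbb R$, and put $b_i=\langle u_0,u_i\rangle$ for $i=1,2,3$. Then $b_i^2=-1/4$ and $\langle u_i,u_j\rangle=2b_ib_j$ for $i\ne j$. The vector $u=\sum_{i=1}^3u_ib_i$ therefore satisfies
$$\langle u,u\rangle=\tfrac34-6\cdot\tfrac18=0,\qquad\langle u_0,u\rangle=-\tfrac34 .$$
This contradiction proves the claim.

Now let $\mathfrak h_2=0$. The subspace $Z'=W\cap\ker z$ commutes with $W$ and has codimension at most $3$. So it suffices to show that $\dim Z'\le r-2$. Suppose not, and choose $x,y\in W$ with $H=[x,y]\ne0$. Then $\mathfrak a'=Z'\oplus\mathbb Rx$ is maximal abelian in $\mathfrak m$. Only one pair $\pm\lambda$ of its roots vanishes on $Z'$. Subtracting elements of $Z'$ from $x$ and elements of $\mathfrak a'$ from $y$, we may assume that $x\perp Z'$ and that $y$ lies in the root space of $\lambda$.

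Then $x,y,H$ form an orthogonal basis of a subalgebra $\mathfrak{so}_3$, inside which $H$ is conjugate to a multiple of $x$. All Cartan integers of $\Sigma$ have absolute value at most $2$, so $|\mu(x)|\le|\lambda(x)|$ for every root $\mu$. Hence the eigenvalue of $(\operatorname{ad}H)^2$ of largest absolute value on $\mathfrak g$ is attained at $x$. But on $\mathfrak m^{\mathfrak h_1}\oplus P$ the only nonzero eigenvalue of $(\operatorname{ad}H)^2$ is one quarter of its nonzero eigenvalue on $\mathfrak h_1$. This is a contradiction. $\square$

**6.3 Theorem.** *For the spaces* EIV, EVII *and* EIX, *we have $p=r+7$.*

*Proof.* A root of multiplicity $8$ gives $p\ge r+7$. Let $W$ be pseudo-abelian, and let $\rho(W)$ be the largest dimension of a projection of $W$ to one of the $8$-dimensional spaces $\mathfrak m_\lambda$. If $\rho(W)\le1$, then $W$ is abelian by (4). If $\rho(W)=8$, then $W$ has an abelian subspace of codimension $7$ by Lemma 6.1(ii).

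In the other cases, number the modules so that the maximum is attained on a copy of $V_1$. By Lemma 6.1(i), $W$ has a subspace of codimension $\rho(W)$ whose brackets lie in a standard subalgebra $\mathfrak{so}_j\subset\mathfrak{so}(V_1)$, where $j=8-\rho(W)$. It remains to prove the following.

*Claim.* If $1\le j\le6$, $[W,W]\subset\mathfrak{so}_j$ and $\rho(W)\le8-j$, then $\dim W\le r+j-1$.

For $j\le2$ this follows from Lemma 2.1. Let $j\ge3$, and argue by induction. As an $\mathfrak{so}_j$-module, $V_1$ is the sum of $\mathbb R^j$ and a trivial module, while $V_2$ and $V_3$ are sums of spin modules.

Suppose that the projection of $W$ to the summand $\mathbb R^j$ of some $\mathfrak m_\lambda\simeq V_1$ has dimension $c>0$. If $c=j$, apply Lemma 6.1(ii). If $c<j$, apply Lemma 6.1(i) and the claim for $j-c$. We may thus assume that $W$ has only trivial and spin components. We may also assume that some spin component is nonzero, since otherwise $W$ is abelian.

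- If $j=3$, Proposition 6.2(ii) gives $\dim W\le r+1$.
- If $j=4$, then $\mathfrak{so}_4=\mathfrak{su}_2\oplus\mathfrak{su}_2$, and only one of the two ideals acts on each half-spin module. Apply Proposition 6.2(i) to the first ideal and then Proposition 6.2(ii) to the second. This gives $\dim W\le r+3$.
- If $j=5$, then $\mathfrak{so}_5=\mathfrak{sp}_2$ acts on $V_2$ and $V_3$ as on $\mathbb H^2$. By Lemma 6.1(i), a subspace of codimension at most $3$ has its brackets in the stabiliser $\mathfrak{su}_2$ of a nonzero spinor. For this subalgebra, each $V_i$ is the sum of $\mathbb H$ and a trivial module. Proposition 6.2(ii) gives $\dim W\le r+4$.
- If $j=6$, then $\mathfrak{so}_6=\mathfrak{su}_4$ acts on $V_2$ and $V_3$ as on $\mathbb C^4$. A subspace of codimension at most $2$ has its brackets in $\mathfrak{su}_3$, for which each $V_i$ is the sum of $\mathbb C^3$ and a trivial module. Either this subspace is abelian, or a further subspace of codimension at most $2$ has its brackets in $\mathfrak{su}_2\subset\mathfrak{su}_3$. Proposition 6.2(ii) gives $\dim W\le r+5$.

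This proves the claim and the theorem. $\square$

## 7. Isometric immersions

We recall the argument of [AK1] that links $p(M)$ to immersions. Let $\alpha$ be the second fundamental form, at the base point, of a local isometric immersion of $M$ into $\mathbb R^q$. Let $h\in\mathfrak a$ be regular, and put $W=\ker\alpha(h,\cdot)$. The Gauss equation gives $[[y,w],h]=0$ for all $y,w\in W$, so $W$ is pseudo-abelian. Hence
$$q\ge2\dim M-p(M).$$
The same bound holds for the noncompact dual of $M$, whose curvature tensor differs only in sign.

**(7.1) Groups.** Theorem 3.1 gives the following table.

| $M$ | $\dim M$ | $p(M)$ | $q$ is at least |
|---|---|---|---|
| $SU(n)$ | $n^2-1$ | $\lfloor 3n/2\rfloor-1$ | $2n^2-\lfloor 3n/2\rfloor-1$ |
| $SO(n)$, $n\ge5$, $4\nmid n$ | $n(n-1)/2$ | $n-1$ | $(n-1)^2$ |
| $SO(n)$, $n=8,12,\dots$ | $n(n-1)/2$ | $n$ | $n^2-2n$ |
| $Sp(n)$ | $2n^2+n$ | $2n$ | $4n^2$ |
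| $G_2$ | 14 | 4 | 24 |
| $F_4$ | 52 | 8 | 96 |
| $E_6$ | 78 | 10 | 146 |
| $E_7$ | 133 | 14 | 252 |
| $E_8$ | 248 | 16 | 480 |

The rows for $Sp(n)$ and $G_2$, and some cases of small rank, were already known [AK1], [AK2]. For $SU(n)\subset\mathbb R^{2n^2}$ and $SO(n)\subset\mathbb R^{n^2}$, the matrix embeddings exceed the bound by at most $2n$. We do not claim that the bound on $q$ is attained for these groups.

**(7.2) Other spaces.** For the Grassmannians treated above and for $SU(2n)/Sp(n)$, the bound on $q$ is read off from Theorems 4.2, 5.3 and 5.4. For the exceptional spaces we obtain:

| $M$ | $\dim M$ | $p(M)$ | $q$ is at least |
|---|---|---|---|
| EII | 40 | 5 | 75 |
| EIV | 26 | 9 | 43 |
| EVII | 54 | 10 | 98 |
| EIX | 112 | 11 | 213 |

**(7.3) The remaining cases.** Together with the case $\mathfrak k_0=0$ and the rank one results of [AK4], our theorems determine $p(M)$ for every irreducible $M$ except the following:

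- $\mathrm{Gr}_n(\mathbb C^{m+n})$ with $m\ge n+2\ge4$;
- $SO(2n)/U(n)$ with $n\ge5$;
- EIII and EVI.

For these spaces Lemma 2.1 gives $p(M)\le r+\dim\mathfrak k_0$, but I have not determined the exact value.

## References

[AK1] Y. Agaoka, E. Kaneda, An estimate on the codimension of local isometric imbeddings of compact Lie groups, *Hiroshima Math. J.* **24** (1994), 77–110.

[AK2] Y. Agaoka, E. Kaneda, Local isometric imbeddings of symplectic groups, *Geom. Dedicata* **71** (1998), 75–82.

[AK3] Y. Agaoka, E. Kaneda, Strongly orthogonal subsets in root systems, *Hokkaido Math. J.* **31** (2002), 107–136.

[AK4] Y. Agaoka, E. Kaneda, A lower bound for the curvature invariant $p(G/K)$ associated with a Riemannian symmetric space $G/K$, *Hokkaido Math. J.* **33** (2004), 153–184.

[AK5] Y. Agaoka, E. Kaneda, Local isometric imbeddings of Riemannian symmetric spaces and their rigidity, *Sugaku Expositions* **21** (2008), 33–54.

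[He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[Ko] B. Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group, *Mosc. Math. J.* **12** (2012), 605–620.

[Ma] A. I. Malcev, Commutative subalgebras of semi-simple Lie algebras, *Izv. Akad. Nauk SSSR Ser. Mat.* **9** (1945), 291–300.

[Mo] J. D. Moore, Submanifolds of constant positive curvature I, *Duke Math. J.* **44** (1977), 449–484.
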